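\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\WLEM}{\mathsf{WLEM}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\Ty}{\mathsf{Ty}}
\newcommand{\Poly}{\mathsf{Poly}}
\newcommand{\Nf}{\mathsf{Nf}}
\newcommand{\Env}{\mathsf{Env}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\cons}{\mathsf{cons}}
\newcommand{\fold}{\mathsf{fold}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\defeq}{:\equiv}

\newtheorem{theorem}{Theorem}[section]
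\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{\textbf{Higher-Order Parametricity from a Connected Universe}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lord's Parametricity Axiom says that every map from a univalent universe to one of its own types is constant. It makes first-order polymorphic functions natural, but whether it yields Reynolds' relational parametricity has been left open. We show that it does for closed prenex types of every order, by proving that each such type is equivalent to the set of its normal $\lambda$-terms. We then show that the full parametricity schema, in which types may have parameters, does \emph{not} follow, and that a proposed description of higher-order homomorphisms is inconsistent with the axiom.
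\end{abstract}

\section{Introduction}

Relational parametricity, due to Reynolds \cite{Rey83}, is the principle that a polymorphic function sends related arguments to related results, whatever relations are chosen between the types at which it is used. It is the source of Wadler's `free theorems' \cite{Wad89}, and of the expectation that a polymorphic type can stand in for a type of syntax trees. For example, the elements of
\begin{equation}\label{eq:Lambda}
\Lambda\ \defeq\ \prod_{X:\UU}\,(X\to X\to X)\to((X\to X)\to X)\to X
\end{equation}
ought to be exactly the closed untyped $\lambda$-terms, with the two arguments serving as application and abstraction.

Ordinary dependent type theory cannot prove that all elements of such a type are parametric, because excluded middle supplies elements that are not \cite{BELS}. One response is to add new judgments or type formers \cite{BCM15,NVD17,CH21,ACKS24}. Another is to pass to a subtype, as Awodey, Frey and Speight do when they recover inductive types from polymorphic encodings by imposing naturality \cite{AFS18}. A third, due to Lord \cite{Lord}, is to extend homotopy type theory by a single axiom $\PA$, which mentions neither relations nor syntax: \emph{every map from the universe $\UU$ to a small type is constant}. The axiom has models in presheaf $\infty$-toposes, and it makes families of maps between functors on $\UU$ natural. Aberl\'e has recently used it to define semi-simplicial types \cite{Abe26}.

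Lord raises the possibility that $\PA$ implies relational parametricity \cite[\S6.2]{Lord}. Aberl\'e proposes a way in which it might do so: structures on a certain family of types attached to a map $f$, its \emph{collage}, should compute the relational interpretation at the graph of $f$. This is proved in \cite{Abe26} for points, binary operations, composition laws and the coherence cells of an $\infty$-semicategory, and the general case is left open there \cite[\S3.4]{Abe26}. The difficulty lies with arguments such as $(X\to X)\to X$, which are not algebra structures for any functor.

We answer the question here. The answer depends on the type.
\begin{enumerate}
\item For closed prenex types of \emph{any} order, $\PA$ implies relational parametricity. In fact it implies \emph{full completeness}: the type is equivalent to the set of its normal $\lambda$-terms. Parameters may also be allowed, provided that they occur only as domains of function types (Theorem~\ref{thm:main} and Corollary~\ref{cor:param}).
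\item Once parameters may occur as codomains, $\PA$ does not imply relational parametricity. We give a type, with hypotheses of order two, for which parametricity is false in a presheaf model of the axiom (Theorem~\ref{thm:model}).
\item The proposed description by collages contradicts $\PA$ (Theorem~\ref{thm:collage}).
\end{enumerate}

The first result reverses the usual order of argument. The definability theorems of Plotkin \cite{Plo80} and Jung and Tiuryn \cite{JT93}, and Atkey's analysis of $\Lambda$ \cite{Atk09}, \emph{assume} invariance under Kripke logical relations and deduce that a function is given by a term. We have no invariance under higher-order relations to start from. Instead we freeze the inputs of every higher-order argument at a fixed type, which leaves a first-order algebra to which naturality applies. What remains is a tree labelled by polymorphic functions of \emph{lower order}, so an induction produces a term. Parametricity comes last, as a consequence of definability.

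\paragraph*{Overview}
Section~\ref{sec:system} fixes the type theory, the axiom, and our presentation of simple types. Section~\ref{sec:basic} derives the two consequences of the axiom that we need and tries them out on $\Lambda$. Section~\ref{sec:general} proves full completeness at all orders and draws some consequences, one of which needs only the failure of weak excluded middle. Section~\ref{sec:param} contains the counterexamples. Section~\ref{sec:conclusion} discusses limitations and related work. Two standard lemmas are proved in the appendices.

\section{The Setting}\label{sec:system}

We use the type theory and notation of \cite{UF13}, including function extensionality, inductive families and propositional truncation. Existence statements are meant in the untruncated sense.

\paragraph*{The universe}
We fix a univalent universe $\UU$ closed under $\Pi$-, $\Sigma$- and identity types, finite sums, $\mathbb{N}$ and W-types, and hence under indexed W-types. Section~\ref{sec:param} also uses pushouts. A type is \emph{small} if it is equivalent to a member of $\UU$, and $\Prop$ is the type of propositions in $\UU$. We do not assume that $\UU$ is impredicative, or that small types are sets.

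\paragraph*{The axiom}
Call a type $E$ with a point $e_0$ \emph{$\UU$-connected} if the constant map
\[
C\longrightarrow(E\to C)
\]
is an equivalence for every small $C$. Evaluation at $e_0$ is always a retraction of this map, so it is enough to identify each map $E\to C$ with a constant one. The axiom $\PA$ says that $\UU$ itself is $\UU$-connected.

The following two consequences are due to Lord. First, for small $C$,
\begin{equation}\label{eq:prop}
g(\top)=g(\bot)\qquad\text{for every } g:\Prop\to C,
\end{equation}
as one sees by applying $\PA$ to $X\mapsto g(\mathsf{isContr}(X))$. Second, $\PA$ refutes weak excluded middle,
\[
\WLEM\ \defeq\ \prod_{p:\Prop}(\neg p+\neg\neg p),
\]
since that principle gives a map $\Prop\to\two$ violating \eqref{eq:prop}.

\paragraph*{Simple types}
Fix a small type $S$ of \emph{sorts}, which index the quantified type variables. A \emph{sorted family} is a map $J:S\to\UU$. We write $j:J$ for an element of its total type and $|j|$ for the sort of $j$. Fix also a small type $K$ and a sorted family $J_a$ for each $a:K$; these are the permitted \emph{arities}.

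The \emph{simple types} form an inductive family $\Ty:S\to\UU$ with one constructor. Given $s:S$, $a:K$, and $\sigma_j:\Ty(|j|)$ for each $j:J_a$, it yields a type
\[
\sigma\ \equiv\ (\sigma_j)_{j}\Rightarrow s
\]
with \emph{target} $|\sigma|\equiv s$. A \emph{context} $\Gamma$ is a sorted family of variables $i:\Gamma$, together with a type $\Gamma_i:\Ty(|i|)$ for each. The $\sigma_j$ form a context $\arg\sigma$. We write $\Gamma_{ij}$ for $(\Gamma_i)_j$, and $\Gamma+\Delta$ for the disjoint union of contexts.

No type has order $<0$, and $\sigma$ has \emph{order $<n+1$} if every $\sigma_j$ has order $<n$. A context has order $<n$ if all its types do, and has \emph{finite order} if this holds for some $n$. For $X:S\to\UU$ put
\[
\sem{\Gamma}X\defeq\prod_{i:\Gamma}\sem{\Gamma_i}X,
\qquad
\sem{\sigma}X\defeq\bigl(\sem{\arg\sigma}X\to X_{|\sigma|}\bigr).
\]
Our object of study is the type of \emph{polymorphic functions}
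\[
\Poly(\Gamma,s)\ \defeq\ \prod_{X:S\to\UU}\sem{\Gamma}X\to X_s .
\]
We abbreviate $\Poly(\Gamma+\arg\sigma,|\sigma|)$ to $\Poly(\Gamma,\sigma)$, and identify it with $\prod_X\sem{\Gamma}X\to\sem{\sigma}X$ by currying.

The closed prenex types of System F are the case in which $S$ and the arities are finite. Infinite arities accommodate parameters in domains: for small $C$, a hypothesis of type $C\to\sigma$ is a $C$-indexed family of hypotheses, and similarly for conclusions. Up to currying we thus cover $\prod_X\sigma$ for every $\sigma$ in the grammar
\begin{equation}\label{eq:grammar}
\sigma\ ::=\ X_s\ \mid\ \sigma\to\sigma\ \mid\ C\to\sigma .
\end{equation}

\paragraph*{Normal forms}
The $\beta$-normal, $\eta$-long terms form an inductive family $\Nf(\Gamma,s)$, with $\Nf(\Gamma,\sigma)$ abbreviating $\Nf(\Gamma+\arg\sigma,|\sigma|)$. Its one constructor gives
\[
\app(i,M):\Nf(\Gamma,|i|)\qquad\text{for } i:\Gamma \text{ and } M:\textstyle\prod_j\Nf(\Gamma,\Gamma_{ij}).
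\]
The evaluation map $\ev:\Nf(\Gamma,s)\to\Poly(\Gamma,s)$ is defined by
\begin{align*}
\ev(\app(i,M))&\defeq\cons(i,\lambda j.\,\ev(M_j)),\\
\cons(i,u)&\defeq\lambda X\gamma.\ \gamma_i(\lambda j.\,u_j\,X\,\gamma).
\end{align*}
We call $t$ \emph{definable} if there is an $M$ with $\ev(M)=t$. The following form of normalization does not use $\PA$; it is proved in Appendix~\ref{app:subst}.

\begin{lemma}\label{lem:cut}
Definability is preserved by weakening and rearranging the context. If $\sigma$ has finite order, and $z:\Poly(\Gamma,\sigma)$ and all $u_j:\Poly(\Gamma,\sigma_j)$ are definable, then so is $\lambda X\gamma.\ z\,X\,\gamma\,(\lambda j.\,u_j\,X\,\gamma)$.
\end{lemma}

\paragraph*{Relations}
Let $R_s:X_s\to Y_s\to\UU$ be a family of relations, not necessarily valued in propositions. The \emph{logical relation} $\sim$ that it generates is defined componentwise on contexts, and on types by
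\[
(w\sim_\sigma z)\ \defeq\ \prod_{x,y}\,(x\sim_{\arg\sigma}y)\to R_{|\sigma|}(w\,x,\,z\,y).
\]
A function $t:\Poly(\Gamma,s)$ is \emph{parametric} if, for all such $R$, from $\gamma\sim\gamma'$ we get $R_s(t\,X\,\gamma,\ t\,Y\,\gamma')$. Induction on normal forms shows that definable functions are parametric.

For a type with parameters in arbitrary positions, parametricity is defined in the same way, with each parameter interpreted by its identity relation. The \emph{parametricity schema} \cite{Rey83,PA93} asserts, for all values of the parameters, that every element of a polymorphic type is parametric.

\section{First-Order Encodings}\label{sec:basic}

Throughout this section we assume $\PA$. We use it in only two ways: to make functions on algebras natural, and to make the shape of an output independent of the input.

\subsection{Naturality}

Let $O$ be a sorted family of operations, with a sorted family $B_o$ for each $o:O$. An \emph{algebra} $\alpha:\Alg(X)$ on $X:S\to\UU$ consists of maps
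\[
\alpha_o:\Bigl(\prod_{b:B_o}X_{|b|}\Bigr)\to X_{|o|}.
\]
A \emph{homomorphism} $h:(X,\alpha)\to(Y,\beta)$ is a sorted map with identifications $h(\alpha_o\,x)=\beta_o(h\circ x)$. The next lemma is an instance of Lord's naturality principle, and the family $G^p$ in its proof is the collage used in \cite{Lord,Abe26}.

\begin{lemma}[Naturality]\label{lem:nat}
For every $t:\prod_X\Alg(X)\to X_s$ and every homomorphism $h:(X,\alpha)\to(Y,\beta)$, we have $h(t\,X\,\alpha)=t\,Y\,\beta$.
\end{lemma}

\begin{proof}
Suppose first that $h$ is an equivalence. By univalence we may take it to be the identity. Then $\alpha=\beta$, and the claim follows.

For general $h$ and $p:\Prop$, put
\[
G^p_s\ \defeq\ \sum_{y:Y_s}\bigl(p\to\fib_{h}(y)\bigr).
\]
Given arguments $(y_b,u_b)$ in $G^p$ and a proof $\pi:p$, let $x_b$ be the first component of $u_b(\pi)$. Then $h(\alpha_o\,x)=\beta_o(h\circ x)=\beta_o\,y$, so $\alpha_o\,x$ lies in the fibre over $\beta_o\,y$. This defines an algebra $\alpha^p$ on $G^p$ for which the first projection $\mathsf{pr}^p:G^p\to Y$ is a homomorphism. Put
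\[
g(p)\ \defeq\ \mathsf{pr}^p(t\,G^p\,\alpha^p)\ :\ Y_s .
\]
Since $\mathsf{pr}^\bot$ is an equivalence, the first case gives $g(\bot)=t\,Y\,\beta$. The map $k:G^\top\to X$ sending $(y,u)$ to the first component of $u(\star)$ is both an equivalence and a homomorphism, and $h\circ k=\mathsf{pr}^\top$. Hence $g(\top)=h(t\,X\,\alpha)$. Now apply \eqref{eq:prop}.
\end{proof}

Awodey, Frey and Speight identify the natural elements of $\prod_X\Alg(X)\to X$, for sets, with the elements of the initial algebra \cite[\S\S3--4]{AFS18}. We need one half of that identification: a natural family is recovered from its value at the initial algebra. If $(T,\mathsf{node})$ is the W-type of the signature and $\fold^\beta:T\to Y$ is the recursor, then Lemma~\ref{lem:nat} gives
\begin{equation}\label{eq:fold}
t\,Y\,\beta\ =\ \fold^\beta(t\,T\,\mathsf{node}).
\end{equation}

\subsection{Environments}

Let $\Env(\Gamma)\defeq\sum_{X:S\to\UU}\sem{\Gamma}X$ be the type of \emph{environments} for $\Gamma$. If every $X_s$ is contractible then so is $\sem{\Gamma}X$. So there is a unique environment with contractible carriers, which we call $e_0\equiv(\one,\star)$. The next proof extends partial structures in the manner of Escard\'o \cite{Esc21}.

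\begin{lemma}\label{lem:conn}
For every context $\Gamma$, the type $\Env(\Gamma)$ is $\UU$-connected. Hence, for small $C$ and any family $P$, the canonical map
\begin{equation}\label{eq:pull}
\sum_{c:C}\ \prod_{e:\Env(\Gamma)}P(c,e)\ \longrightarrow\ \prod_{e:\Env(\Gamma)}\ \sum_{c:C}P(c,e)
\end{equation}
is an equivalence.
\end{lemma}

\begin{proof}
Given $(X,\gamma)$ and $p:\Prop$, put $X^p_s\defeq(p\to X_s)$. The type $\sem{\Gamma}X^p$ is a product of types of the form $p\to Z$, so the constant map
\[
\sem{\Gamma}X^p\longrightarrow(p\to\sem{\Gamma}X^p)
\]
is an equivalence. A proof of $p$ identifies $X$ with $X^p$ by univalence, and so transports $\gamma$ to an element of $\sem{\Gamma}X^p$. We therefore obtain $\gamma^p:\sem{\Gamma}X^p$ such that $(X^p,\gamma^p)=(X,\gamma)$ whenever $p$ holds. For $p\equiv\bot$ the carriers are contractible. So for any $f:\Env(\Gamma)\to C$, equation \eqref{eq:prop} gives
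\[
f(X,\gamma)=f(X^\top,\gamma^\top)=f(X^\bot,\gamma^\bot)=f(e_0).
\]
The second claim follows because the codomain of \eqref{eq:pull} is equivalent to $\sum_{f:\Env(\Gamma)\to C}\prod_eP(f\,e,e)$.
\end{proof}

\subsection{An example}

Before the general argument, consider an element $t$ of the type $\Lambda$ in \eqref{eq:Lambda}. Fix a small type $Y$. Operations
\[
a:X\to X\to X,\qquad \ell:(Y\to X)\to X,\qquad v:Y\to X
\]
form a first-order algebra on $X$, and we can apply $t$ to $a$ and $\lambda\varphi.\,\ell(\varphi\circ v)$. Taking $X\equiv Y$ and $v\equiv\mathrm{id}$ gives back an arbitrary use of $t$ at $Y$. By \eqref{eq:fold}, all these uses are computed by one well-founded tree $\tau(Y)$, with binary nodes, $Y$-branching nodes, and leaves in $Y$.

As $Y$ varies, Lemma~\ref{lem:conn} forces the root of $\tau(Y)$ to keep the same shape, and likewise at each level below. A leaf under $k$ abstractions is then a function $\prod_Y Y^k\to Y$. This type is first-order, so the leaf is a projection, that is, a bound variable. Thus $t$ is a $\lambda$-term.

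At higher orders the bound variables are themselves functions and cannot be stored in leaves. We shall store them in internal nodes.

\section{Simple Types of Arbitrary Order}\label{sec:general}

We continue to assume $\PA$, except in Theorem~\ref{thm:main} and Corollary~\ref{cor:wlem}.

\subsection{Freezing the inputs}

Fix $n:\mathbb{N}$, a context $\Gamma$ of order $<n+1$, and a family $Y:S\to\UU$. For another family $X$, define the \emph{mixed} interpretation
\[
\sem{\sigma}(Y;X)\defeq\bigl(\sem{\arg\sigma}Y\to X_{|\sigma|}\bigr),
\qquad
\sem{\Delta}(Y;X)\defeq\prod_{j:\Delta}\sem{\Delta_j}(Y;X).
\]
For $X\equiv Y$ this is the ordinary interpretation. A \emph{$Y$-algebra} $\alpha$ on $X$ consists of maps
\begin{align*}
\alpha_i&:\sem{\arg\Gamma_i}(Y;X)\to X_{|i|}&&\text{for each } i:\Gamma,\\
\alpha_\sigma&:\sem{\sigma}Y\to\sem{\arg\sigma}(Y;X)\to X_{|\sigma|}&&\text{for each $\sigma$ of order $<n$}.
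\end{align*}
Each $\sem{\Delta}(Y;X)$ is a small product of the types $X_s$. So, up to currying, these are algebras in the sense of Section~\ref{sec:basic}: the operations are the variables $i$ and the pairs $(\sigma,z)$ with $z:\sem{\sigma}Y$. Let $T(Y)$ be the initial $Y$-algebra, with constructors $\mathsf{var}_i$ and $\mathsf{val}_\sigma$. It is a family of small types.

A $Y$-algebra $\alpha$ on $X$ gives, for $\sigma$ of order $<n$, maps
\begin{align*}
\up_\sigma&:\sem{\sigma}Y\to\sem{\sigma}X, & \up_\sigma z&\defeq\lambda w.\ \alpha_\sigma\,z\,(\down w),\\
\down_\sigma&:\sem{\sigma}X\to\sem{\sigma}(Y;X), & \down_\sigma w&\defeq\lambda y.\ w\,(\up y),
\end{align*}
defined together by recursion on $\sigma$ and applied componentwise to contexts. The arguments of each $\Gamma_i$ have order $<n$, so we also get an element
\[
\gamma^\alpha:\sem{\Gamma}X,\qquad \gamma^\alpha_i\defeq\lambda w.\ \alpha_i(\down w).
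\]

Conversely, any $\gamma:\sem{\Gamma}Y$ determines a $Y$-algebra $\varepsilon$ on $Y$ itself, by $\varepsilon_i\defeq\gamma_i$ and $\varepsilon_\sigma\,z\defeq z$. For this algebra, induction on $\sigma$ shows that $\up_\sigma$ and $\down_\sigma$ are identity maps. Therefore $\gamma^\varepsilon=\gamma$. Write $\fold^\gamma:T(Y)\to Y$ for the recursor into $\varepsilon$. Applying \eqref{eq:fold} to the function $\lambda X\alpha.\ t\,X\,\gamma^\alpha$ now gives the following.

\begin{lemma}\label{lem:tree}
For every $t:\Poly(\Gamma,s)$ there is a family $\tau:\prod_YT(Y)_s$ such that
\[
t\,Y\,\gamma=\fold^\gamma(\tau\,Y)\qquad\text{for all $Y$ and all }\gamma:\sem{\Gamma}Y .
\]
\end{lemma}

The tree $\tau\,Y$ does not depend on $\gamma$. Its labels can therefore depend only on values of order $<n$, and this is what drives the induction below.

\subsection{Definability}

\begin{theorem}\label{thm:def}
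If $\Gamma$ has finite order, then every $t:\Poly(\Gamma,s)$ is definable.
\end{theorem}

\begin{proof}
We use induction on a bound for the order. A context of order $<0$ has no variables. Then $\Poly(\Gamma,s)$ is empty, as we see by taking every $X_s$ to be $\zero$.

Now assume the theorem for contexts of order $<n$, and let $\Gamma$ have order $<n+1$. Given a context $\Theta$ of order $<n$ and a family of trees
\[
\theta:\prod_{(Y,y):\Env(\Theta)}T(Y)_s,
\]
define $\theta^\sharp:\Poly(\Gamma+\Theta,s)$ by
\[
\theta^\sharp\,Y\,(\gamma,y)\ \defeq\ \fold^\gamma(\theta(Y,y)).
\]
We claim that every such $\theta^\sharp$ is definable. By Lemma~\ref{lem:tree}, the case of empty $\Theta$ finishes the proof.

We prove the claim by induction on the tree $\theta(e_0)$. Precisely, we show by induction on $u:T(\one)_s$ that $\theta^\sharp$ is definable for all $\Theta$ of order $<n$ and all $\theta$ with $\theta(e_0)=u$.

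The constructors present $T(Y)_s$ as a $\Sigma$-type over the type of possible \emph{heads}. These are the variables of $\Gamma$ of sort $s$ and the types of order $<n$ with target $s$. The type of heads is small and does not depend on $Y$. By \eqref{eq:pull}, we may therefore assume that $\theta$ has one of the forms
\[
\theta\equiv\lambda e.\ \mathsf{var}_i\,(c\,e)
\qquad\text{or}\qquad
\theta\equiv\lambda e.\ \mathsf{val}_\sigma\,(z\,e)\,(c\,e),
\]
with $i$ or $\sigma$ independent of $e$. Let $\rho$ be $\Gamma_i$ in the first case and $\sigma$ in the second.

For each argument $j$ of $\rho$, the $j$-th component of $c$ is a family of trees
\[
c_j:\prod_{(Y,y'):\Env(\Theta+\arg\rho_j)}T(Y)_{|j|}.
\]
The context $\Theta+\arg\rho_j$ again has order $<n$. Moreover, $c_j(e_0)$ is an immediate subtree of $\theta(e_0)$, and hence of $u$. So the inner induction hypothesis makes $c_j^\sharp$ definable. After rearranging the context, we regard it as an element of $\Poly(\Gamma+\Theta,\rho_j)$.

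In the first case, the computation rule for $\fold^\gamma$ gives
\[
\theta^\sharp=\cons(i,\lambda j.\,c_j^\sharp),
\]
which is definable. In the second case it gives
\[
\theta^\sharp\,Y\,(\gamma,y)\ =\ z(Y,y)\,\bigl(\lambda j.\ c_j^\sharp\,Y\,(\gamma,y)\bigr).
\]
Here $z$ is an element of $\Poly(\Theta,\sigma)\equiv\Poly(\Theta+\arg\sigma,s)$, and $\Theta+\arg\sigma$ has order $<n$. By the outer induction hypothesis $z$ is definable. Lemma~\ref{lem:cut} now shows that $\theta^\sharp$ is definable.
\end{proof}

\subsection{Uniqueness of the term}

We now know that all polymorphic functions of finite order are parametric. We use this to read off the head variable and the arguments of a function.

\begin{lemma}\label{lem:inj}
Let $\Gamma$ have finite order and let $M,M':\Nf(\Gamma,s)$. If $\ev(M)=\ev(M')$, then $M=M'$.
\end{lemma}

\begin{proof}
We first show that $\cons(i,u)=\cons(i',u')$ implies $(i,u)=(i',u')$. Given $(Y,\gamma):\Env(\Gamma)$, put
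\[
H_s\defeq\sum_{i\text{ of sort }s}\sem{\arg\Gamma_i}Y,
\qquad
X_s\defeq Y_s+H_s .
\]
Define $r:X\to Y$ by $r(\inl\,y)\defeq y$ and $r(\inr(i,y))\defeq\gamma_i\,y$, and let $\sim$ be the logical relation generated by the graph of $r$. By recursion on $\sigma$, define
\begin{align*}
v_\sigma&:\sem{\sigma}Y\to\sem{\sigma}X,& v_\sigma z&\defeq\lambda x.\ \inl(z\,(r_{\arg\sigma}\,x)),\\
r_\sigma&:\sem{\sigma}X\to\sem{\sigma}Y,& r_\sigma w&\defeq\lambda y.\ r(w\,(v_{\arg\sigma}\,y)).
\end{align*}
A simultaneous induction on $\sigma$ shows that $v_\sigma z\sim z$, and that $w\sim z$ implies $r_\sigma w=z$.

Put $\bar\gamma_i\defeq\lambda x.\ \inr(i,r_{\arg\Gamma_i}\,x)$. If $x\sim y$, then $r(\bar\gamma_i\,x)=\gamma_i(r_{\arg\Gamma_i}\,x)=\gamma_i\,y$. Thus $\bar\gamma\sim\gamma$. Each $u_j$ is parametric by Theorem~\ref{thm:def}, so $u_j\,X\,\bar\gamma\sim u_j\,Y\,\gamma$, and therefore
\[
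\cons(i,u)\,X\,\bar\gamma\ =\ \inr\bigl(i,\ \lambda j.\,u_j\,Y\,\gamma\bigr).
\]
The same holds for $(i',u')$. Since $\inr$ is an embedding, $(i,u)$ and $(i',u')$ have the same image under the map \eqref{eq:pull}. That map is an equivalence, so they are equal.

The lemma follows by induction on $M$. Write $M\equiv\app(i,N)$ and $M'\equiv\app(i',N')$. By what we have just shown and path induction, we may assume that $i\equiv i'$ and that $\ev(N_j)=\ev(N'_j)$ for all $j$. Then $N_j=N'_j$ by the induction hypothesis.
\end{proof}

Together, the last two results show that evaluation is an equivalence. The converse holds as well, so the axiom is exactly what is needed.

\begin{theorem}[Full completeness]\label{thm:main}
The following are logically equivalent.
\begin{enumerate}
\item The axiom $\PA$ holds.
\item For all sorts and arities, every context $\Gamma$ of finite order and every sort $s$, the map $\ev:\Nf(\Gamma,s)\to\Poly(\Gamma,s)$ is an equivalence.
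\item For every small $C$, the map $C\to\prod_{X:\UU}(C\to X)\to X$ given by $c\mapsto\lambda Xx.\,x(c)$ is an equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). Theorem~\ref{thm:def} gives a section $\mathsf{nf}$ of $\ev$. From $\ev(\mathsf{nf}(\ev\,M))=\ev(M)$, Lemma~\ref{lem:inj} gives $\mathsf{nf}(\ev\,M)=M$. So $\mathsf{nf}$ is a two-sided inverse, which proves (2).

Statement (3) is the case of (2) with one sort and a $C$-indexed context of variables without arguments.

Assume (3), and let $g:\UU\to C$. Consider the polymorphic function
\[
t\ \defeq\ \lambda Xx.\ x\Bigl(g\bigl(\textstyle\sum_{y:X}\neg\fib_x(y)\bigr)\Bigr).
\]
By (3) it equals $\lambda Xx.\,x(c)$ for some $c:C$. For $Y:\UU$, take $X\equiv C+Y$ and $x\equiv\inl$. The argument of $g$ is then equivalent to $Y$, so $\inl(g\,Y)=\inl(c)$ by univalence. Hence $g$ is constant.
\end{proof}

\subsection{Consequences}

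\begin{corollary}\label{cor:param}
Assume $\PA$.
\begin{enumerate}
\item The parametricity schema holds for $\prod_X\sigma$, for every $\sigma$ in the grammar \eqref{eq:grammar}.
\item Every closed prenex type of System F, interpreted over $\UU$, is equivalent to the set of its $\beta$-normal, $\eta$-long terms. In particular it has decidable equality.
\item The type $\Lambda$ is equivalent to the inductive type of closed untyped $\lambda$-terms up to renaming of bound variables.
\end{enumerate}
\end{corollary}

\begin{proof}
Definable functions are parametric, which gives (1). Part (2) is Theorem~\ref{thm:main} for finite arities. For (3), a normal form in the context of the two operations and $k$ variables is a variable, an application of two such forms, or an abstraction of a form with $k+1$ variables. This is the inductive definition of well-scoped $\lambda$-terms.
\end{proof}

Since definable functions preserve Kripke logical relations of any arity, so do all the functions in (1).

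Part of the result survives without the axiom. For a type $\II$, call $X$ \emph{$\II$-null} if the constant map $X\to(\II\to X)$ is an equivalence. Appendix~\ref{app:null} recalls why, for suitable $\II$, the null types form a universe satisfying $\PA$.

\begin{corollary}\label{cor:wlem}
Instead of $\PA$, assume only $\neg\WLEM$. Let $t$ be an element of a closed prenex type, interpreted over $\UU$. Then there is a unique normal $\lambda$-term that agrees with $t$ at all $\Prop$-null types. These include all types built from $\mathbb{N}$ and propositions by $\Pi$, $\Sigma$, $+$, identity types and W-types.
\end{corollary}

\begin{proof}
Let $g:\Prop\to\two$ and suppose that $g(\bot)\neq g(\top)$. For each $p$, either $g(p)\ne g(\top)$, whence $\neg p$, or $g(p)\ne g(\bot)$, whence $\neg\neg p$. This contradicts $\neg\WLEM$, so $g(\bot)=g(\top)$. Applying this to $q\mapsto g(q\wedge p)$ gives $g(\bot)=g(p)$ for all $p$. Thus $\two$ is $\Prop$-null.

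By Lemma~\ref{lem:null}, the $\Prop$-null types form a universe with the closure properties we require, and it satisfies $\PA$. Apply Theorem~\ref{thm:main} in that universe to the restriction of $t$.
\end{proof}

\section{Parameters as Codomains}\label{sec:param}

Lemma~\ref{lem:conn} used the fact that every hypothesis returns an element of a quantified type. We now consider hypotheses that return an element of a parameter, and assume that $\UU$ is closed under pushouts.

For $p:\Prop$, put
\[
E_0\defeq\neg p,\qquad E_1\defeq\neg\neg p,\qquad C\defeq E_0+E_1,
\]
and for $b\in\{0,1\}$ and $X:\UU$ put
\[
F_b(X)\ \defeq\ (X\to E_b)\to(E_b\to X)\to C .
\]
Two facts about these types will be used.
\begin{enumerate}
\item[(a)] The type $C$ is a proposition. So any element of $F_b(X)$ is related to any element of $F_b(X')$, whatever relation is chosen between $X$ and $X'$.
\item[(b)] Both $F_b(\zero)$ and $F_b(\one)$ are inhabited. A map $E_b\to\zero$ proves $E_{1-b}$, and a map $\one\to E_b$ proves $E_b$.
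\end{enumerate}

\subsection{Sections over collages}

The collage of $f:X\to Y$ is the family
\[
\mathsf{Gl}_f(q)\ \defeq\ \sum_{y:Y}\bigl(q\to\fib_f(y)\bigr)\qquad(q:\Prop).
\]
It is $X$ at $\top$ and $Y$ at $\bot$. For a family of structures $F$, Aberl\'e defines $\mathsf{Hom}_F(f;k,k')$ to be the type of sections $\prod_qF(\mathsf{Gl}_f(q))$ with ends $k$ and $k'$. The proposal in \cite[\S3.4]{Abe26} is that, under $\PA$, this is the relational interpretation of $F$ at the graph of $f$ whenever $F$ is built from $\Pi$, $\Sigma$, identity types and small constants.

\begin{theorem}\label{thm:collage}
Let $f:\zero\to\one$. Suppose that, for every $p$, the type $\mathsf{Hom}_{F_0}(f;k,k')$ is inhabited whenever $k$ and $k'$ are related at the graph of $f$. Then $\WLEM$ holds. Hence the proposal is inconsistent with $\PA$.
\end{theorem}

\begin{proof}
By (a) and (b) there are related $k$ and $k'$, so we obtain a section of $F_0\circ\mathsf{Gl}_f$. We have $\mathsf{Gl}_f(p)\simeq\neg p\equiv E_0$. Evaluating the section at $p$ and at the two directions of this equivalence gives an element of $C\equiv\neg p+\neg\neg p$.
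\end{proof}

\subsection{A function that is not parametric}

Theorem~\ref{thm:collage} rules out one route to parametricity. To show that there is no other, consider the type
\begin{equation}\label{eq:Phi}
\prod_{X:\UU}F_0(X)\to F_1(X)\to D,
\end{equation}
with parameters $E_0,E_1,C,D$. We take $D$ to be the suspension of $C$. It is a set with two points $\mathsf{N}$ and $\mathsf{S}$, and $\mathsf{N}=\mathsf{S}$ is equivalent to $C$ \cite[Lemma~10.1.13]{UF13}. Consider also the proposition
\begin{equation}\label{eq:M}
\prod_{p:\Prop}\ \prod_{X:\UU}\ F_0(X)\to F_1(X)\to\bigl\|\,C+(\neg X+\neg\neg X)\,\bigr\| .
\end{equation}

\begin{lemma}\label{lem:exotic}
If \eqref{eq:M} holds and the parametricity schema holds for \eqref{eq:Phi}, then $\WLEM$ holds.
\end{lemma}

\begin{proof}
Fix $p$. For $X:\UU$, define
\[
m:C+(\neg X+\neg\neg X)\longrightarrow D
\]
to be $\mathsf{N}$ on $C$ and on $\neg X$, and $\mathsf{S}$ on $\neg\neg X$. Any two values of $m$ are equal. Indeed, if one of the two arguments lies in $C$ then $\mathsf{N}=\mathsf{S}$, and otherwise both lie in the proposition $\neg X+\neg\neg X$. As $D$ is a set, $m$ factors through the propositional truncation of its domain \cite{KECA17}.

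Composing with \eqref{eq:M} gives an element $t$ of \eqref{eq:Phi}. It takes the value $\mathsf{N}$ when $X\equiv\zero$ and the value $\mathsf{S}$ when $X\equiv\one$. By (a) and (b), there are related arguments for $t$ at $\zero$ and $\one$. Parametricity thus gives $\mathsf{N}=\mathsf{S}$, and hence $C$.
\end{proof}

\subsection{The model}

Let $\mathcal{E}$ be the $\infty$-topos of presheaves of spaces on the category of nonempty finite sets, with Yoneda embedding $\mathbf{y}$. This is one of the toposes in which Lord finds a model of $\PA$ \cite[Theorem~5.2.8]{Lord}. We describe the universe that we need explicitly.

Given enough inaccessible cardinals, $\mathcal{E}$ interprets the type theory, with univalent universes classifying the maps with small fibres \cite{Shu19}. Let $\VV$ be such a universe. It is closed under our type formers; for pushouts and truncations we need this only up to equivalence. Put $\II\defeq\mathbf{y}(2)$, which is a set with two distinct points $0$ and $1$. Let $\UU$ be the universe of $\II$-null types in $\VV$.

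The site has binary products. So a family $X$ over a presheaf $G$ is $\II$-null exactly when the restriction map
\[
X(V,g)\longrightarrow X(V\times 2,\ g\circ\mathrm{pr}_1)
\]
between its fibres is an equivalence for every finite set $V\neq\emptyset$ and every $g\in G(V)$. Colimits and truncations in $\mathcal{E}$ are computed objectwise. Hence $\UU$ contains $\two$ and is closed under pushouts and truncations. By Lemma~\ref{lem:null}, applied with $\varphi(i)\defeq(i=1)$, it has the remaining closure properties and satisfies $\PA$.

\begin{theorem}\label{thm:model}
In this model $\PA$ holds, and the parametricity schema for the type \eqref{eq:Phi} is false. Hence $\PA$ does not imply the parametricity schema.
\end{theorem}

\begin{proof}
Since $\PA$ refutes $\WLEM$, it suffices by Lemma~\ref{lem:exotic} to verify \eqref{eq:M}. Its conclusion is a proposition, so we may test it on representables. Let $p$, $X$, $k_0:F_0(X)$ and $k_1:F_1(X)$ be given over $\mathbf{y}(V)$.

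For a family $Z$ over $\mathbf{y}(V)$, let its \emph{support} be the set of $v\in V$ such that $Z$ is nonempty at the stage $\{v\}\to V$. Every object of the site has a point. It follows that $\neg Z$ holds at a stage $f:W\to V$ exactly when the image of $f$ misses the support, and that $\neg\neg Z$ holds there exactly when the image lies in the support.

Let $P$ and $Q$ be the supports of $p$ and $X$. If $P$ is $\emptyset$ or $V$, then $C$ holds at $V$. If $Q$ is $\emptyset$ or $V$, then $\neg X$ or $\neg\neg X$ holds at $V$. We show that no other case can occur.

Suppose that $P$ and $Q$ are both nonempty proper subsets. Then some two points are separated by both. To see this, take two points separated by $P$. If $Q$ does not separate them, take a third point on the other side of $Q$; it is separated by $P$ from one of the first two. So choose $v\in Q$ and $w\notin Q$ on opposite sides of $P$, and let $b$ be such that $E_b$ holds at $v$.

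Restrict everything to $W=\{v,w\}$. There $E_b$ is the subobject $\mathbf{y}(\{v\})$ of $\mathbf{y}(W)$. By the Yoneda lemma, a point of $X$ at $v$ gives a map $E_b\to X$. Since $X$ is empty at $w$, it is empty at every stage whose image contains $w$, so there is also a map $X\to E_b$. Applying $k_b$ to these maps shows that $C$ holds at $W$. Then $E_0$ or $E_1$ holds at $W$, which is impossible because $P$ separates $v$ from $w$.
\end{proof}

\begin{remark}
The hypotheses in \eqref{eq:Phi} take functions as arguments, and this is necessary. Suppose that all hypotheses are first-order operations, with values in some $X_s$ or in a parameter. Given related structures on $X$ and $Y$, the total space of the relation carries a structure for which both projections are homomorphisms. The proof of Lemma~\ref{lem:nat} still applies if the parameter-valued operations on $G^p$ are defined through $\mathsf{pr}^p$. So in this case $\PA$ does imply parametricity.
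\end{remark}

\section{Conclusion}\label{sec:conclusion}

\paragraph*{Limitations}
Our positive result covers prenex types in which parameters occur only as domains. Our negative result concerns the schema with parameters, which is the form required by Reynolds' identity extension lemma. We have not produced a non-parametric element of a \emph{closed} type of higher rank. Nor have we classified the types with parameters in codomains for which parametricity does follow. Dependent signatures are not treated, apart from the indexing provided by sorts and arities. The proofs have not been machine-checked.

\paragraph*{Semantics}
Theorem~\ref{thm:main} is proved inside type theory, uniformly in the context and its order. It therefore holds in every model of $\PA$ with the closure properties of Section~\ref{sec:system}, and no analysis of the site is needed. The model of Section~\ref{sec:param} shows both behaviours at once. All its polymorphic functions of closed prenex type are $\lambda$-terms, and yet it is not relationally parametric.

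\paragraph*{Related and future work}
The closest earlier work is that of Lord \cite{Lord} and Aberl\'e \cite{Abe26}, to whom the axiom, the first-order naturality argument and the use of null types as a universe are due. The trees in our example are those of parametric higher-order abstract syntax \cite{Chl08}. Representations of second-order functionals by trees appear in \cite{HKS10}, and the maps $\up$ and $\down$ follow the reflection and reification of Berger and Schwichtenberg \cite{BS91}. What is new here is the reduction of a function of arbitrary order to a tree with labels of lower order using only first-order naturality, together with the counterexamples of Section~\ref{sec:param}.

Booij, Escard\'o, Lumsdaine and Shulman derive forms of excluded middle from particular failures of parametricity \cite{BELS}. Corollary~\ref{cor:wlem} gives a weaker conclusion for all closed prenex types at once: any failure of parametricity at $\Prop$-null types implies $\neg\neg\WLEM$.

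A natural next step is to extend Theorem~\ref{thm:main} to dependent signatures with equations, which would cover the higher-order presentations of type theories themselves.

\begin{thebibliography}{ACKS24}

\bibitem[Abe26]{Abe26} C.~B.~Aberl\'e. Coherence from Cayley: a solution to the coherence problem in homotopy type theory (plus one axiom). arXiv:2612.38271, 2026.

\bibitem[ACKS24]{ACKS24} T.~Altenkirch, Y.~Chamoun, A.~Kaposi and M.~Shulman. Internal parametricity, without an interval. POPL 2024.

\bibitem[AFS18]{AFS18} S.~Awodey, J.~Frey and S.~Speight. Impredicative encodings of (higher) inductive types. LICS 2018, 76--85.

\bibitem[Atk09]{Atk09} R.~Atkey. Syntax for free: representing syntax with binding using parametricity. TLCA 2009.

\bibitem[BCM15]{BCM15} J.-P.~Bernardy, T.~Coquand and G.~Moulin. A presheaf model of parametric type theory. MFPS 2015.

\bibitem[BELS16]{BELS} A.~Booij, M.~Escard\'o, P.~LeFanu Lumsdaine and M.~Shulman. Parametricity, automorphisms of the universe, and excluded middle. TYPES 2016.

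\bibitem[BS91]{BS91} U.~Berger and H.~Schwichtenberg. An inverse of the evaluation functional for typed $\lambda$-calculus. LICS 1991.

\bibitem[CH21]{CH21} E.~Cavallo and R.~Harper. Internal parametricity for cubical type theory. \emph{Log. Methods Comput. Sci.} 17(4), 2021.

\bibitem[Chl08]{Chl08} A.~Chlipala. Parametric higher-order abstract syntax for mechanized semantics. ICFP 2008.

\bibitem[Esc21]{Esc21} M.~Escard\'o. Injective types in univalent mathematics. \emph{Math. Structures Comput. Sci.} 31(1), 2021.

\bibitem[HKS10]{HKS10} M.~Hofmann, A.~Karbyshev and H.~Seidl. What is a pure functional? ICALP 2010.

\bibitem[JT93]{JT93} A.~Jung and J.~Tiuryn. A new characterization of lambda definability. TLCA 1993.

\bibitem[KECA17]{KECA17} N.~Kraus, M.~Escard\'o, T.~Coquand and T.~Altenkirch. Notions of anonymous existence in Martin-L\"of type theory. \emph{Log. Methods Comput. Sci.} 13(1), 2017.

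\bibitem[Lor]{Lord} J.~Lord. Easy parametricity. HoTT/UF 2025 (abstract), and the full account of 2026. The latter is cited here as reported in \cite{Abe26}.

\bibitem[NVD17]{NVD17} A.~Nuyts, A.~Vezzosi and D.~Devriese. Parametric quantifiers for dependent type theory. ICFP 2017.

\bibitem[PA93]{PA93} G.~Plotkin and M.~Abadi. A logic for parametric polymorphism. TLCA 1993.

\bibitem[Plo80]{Plo80} G.~Plotkin. Lambda-definability in the full type hierarchy. In \emph{To H.~B.~Curry: Essays on Combinatory Logic, Lambda Calculus and Formalism}, Academic Press, 1980.

\bibitem[Rey83]{Rey83} J.~C.~Reynolds. Types, abstraction and parametric polymorphism. \emph{Information Processing 83}, 513--523.

\bibitem[RSS20]{RSS20} E.~Rijke, M.~Shulman and B.~Spitters. Modalities in homotopy type theory. \emph{Log. Methods Comput. Sci.} 16(1), 2020.

\bibitem[Shu19]{Shu19} M.~Shulman. All $(\infty,1)$-toposes have strict univalent universes. arXiv:1904.07004, 2019.

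\bibitem[UF13]{UF13} The Univalent Foundations Program. \emph{Homotopy Type Theory: Univalent Foundations of Mathematics}. Institute for Advanced Study, 2013.

\bibitem[Wad89]{Wad89} P.~Wadler. Theorems for free! FPCA 1989.

\bibitem[WCPW02]{WCPW02} K.~Watkins, I.~Cervesato, F.~Pfenning and D.~Walker. A concurrent logical framework I: judgments and properties. Technical report CMU-CS-02-101, 2002.

\end{thebibliography}

\appendix

\section{Substitution}\label{app:subst}

We prove Lemma~\ref{lem:cut} by hereditary substitution \cite{WCPW02}. An \emph{$m$-substitution} $u$ from $\Gamma$ to $\Gamma'$ assigns to each $i:\Gamma$ an element $u_i:\Poly(\Gamma',\Gamma_i)$ of one of two kinds:
\begin{enumerate}
\item[(i)] the projection onto a variable of $\Gamma'$ of type $\Gamma_i$;
\item[(ii)] a definable function, in which case $\Gamma_i$ must have order $<m$.
\end{enumerate}
For $t:\Poly(\Gamma,s)$, put $t[u]\defeq\lambda X\gamma'.\ t\,X\,(\lambda i.\,u_i\,X\,\gamma')$. We show that $t[u]$ is definable whenever $t$ is. The first part of Lemma~\ref{lem:cut} is the case $m=0$. The second part follows by taking projections on $\Gamma$ and the given functions on $\arg\sigma$.

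We argue by induction on $m$, and then on a normal form $\app(i,M)$ for $t$. For each argument $j$ of $\Gamma_i$, extend $u$ by projections to an $m$-substitution from $\Gamma+\arg\Gamma_{ij}$ to $\Gamma'+\arg\Gamma_{ij}$. Components of kind (ii) occur only when $m>0$, and they stay definable under this weakening by the case $m=0$. By the inner induction hypothesis, the substituted arguments $a_j:\Poly(\Gamma',\Gamma_{ij})$ are definable.

Now $t[u]$ is $u_i$ applied to the $a_j$. If $u_i$ is the projection onto a variable $i'$, then $t[u]=\cons(i',a)$ is definable. Otherwise $u_i$ is a definable element of $\Poly(\Gamma'+\arg\Gamma_i,s)$, and each $\Gamma_{ij}$ has order $<m-1$. Then $t[u]$ is obtained from $u_i$ by the $(m-1)$-substitution consisting of projections on $\Gamma'$ and the $a_j$ on $\arg\Gamma_i$. So it is definable by the outer induction hypothesis.

\section{Null types}\label{app:null}

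Universes of null types serve as models of $\PA$ in \cite{Lord,Abe26}. We record the form that we use.

\begin{lemma}\label{lem:null}
Let $\VV$ be a universe with the closure properties of Section~\ref{sec:system}. Let $\II$ be a type with points $0$ and $1$, and let $\varphi$ be a family of propositions in $\VV$ over $\II$ such that $\varphi(0)$ is false and $\varphi(1)$ is true.

Then the $\II$-null types in $\VV$ form a univalent universe $\UU$ that satisfies $\PA$. It contains all propositions of $\VV$ and is closed under $\Pi$-, $\Sigma$-, identity and W-types. If it contains $\two$, then it contains $\mathbb{N}$ and is closed under finite sums.
\end{lemma}

\begin{proof}
Being null is a proposition, so $\UU$ is univalent. Closure of null types under $\Pi$, $\Sigma$ and identity types is standard \cite{RSS20}. Propositions are null because $\II$ is inhabited.

Let $W$ be the W-type of a family $B$ over a null type $O$, and let $e:(\II\to W)\to W$ be evaluation at $0$. Since $O$ is null,
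\[
(\II\to W)\ \simeq\ \sum_{o:O}\bigl(B(o)\to(\II\to W)\bigr).
\]
Under this equivalence, the fibre of $e$ over $\mathsf{sup}(o,c)$ is $\prod_b\fib_e(c\,b)$. By W-induction all fibres of $e$ are contractible. The constant map is a section of $e$, so it too is an equivalence. Finite sums and $\mathbb{N}$ are obtained from $\two$ by $\Sigma$- and W-types.

Finally, let $C$ be null and let $g:\UU\to C$. For $X:\UU$, the map $i\mapsto g(\varphi(i)\times X)$ from $\II$ to $C$ is constant. Comparing its values at $1$ and $0$ gives $g(X)=g(\zero)$, so $\PA$ holds.
\end{proof}

\end{document}
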